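# Energy Harvesting Wireless Sensor Networks: Exact Delay Distributions and the Optimal Tradeoff Between Update Age and Update Cycle

Claude

*Autonomous unpublished manuscript*

**Abstract**—An energy harvesting (EH) sensor that pays for both sensing and transmission must balance the freshness of its updates (update age) against their spacing (update cycle). Liu et al. analyzed these two metrics for one protocol, based on a retransmission window, under i.i.d. energy arrivals. We remove both restrictions. For every arrival sequence with a long-run mean, we characterize all joint distributions of the two metrics that causal protocols can attain. We also obtain the optimal tradeoff in closed form, with a protocol whose update age is stochastically smallest for a given average update cycle. For the window protocol, we prove that limiting distributions exist for all stationary ergodic arrivals when the ratio of the two energy costs is rational, and can fail to exist for every irrational ratio. We derive the exact steady-state joint distribution, and show that the earlier formulas for general i.i.d. arrivals hold for all parameters only in the exponential case.

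**Index Terms**—Energy harvesting, delay analysis, sensing cost, attainable distributions, stationary ergodic arrivals.

## I. Introduction

**Background:** A sensor powered by ambient energy spends much of its time recharging, which delays the information it reports. Liu, Zhou, Durrani, Mehrpouyan and Blostein [1] measured this delay by the *update age*, from sensing to delivery, and the *update cycle*, from one delivery to the next. Their main results [1, Thms. 2 and 5] are probability mass functions (pmfs) for these metrics under a harvest-then-use protocol and i.i.d. arrivals with a general density. Varying the retransmission window trades one metric against the other.

**Design Challenges:** The first challenge is to separate what the protocol imposes from what no protocol can avoid. Later work with sensing costs has mostly optimized an average of the age of information [2]. Gong et al. analyzed truncated retransmission [3] and found a two-threshold optimal policy under an average energy cost [4]. Banerjee and Ulukus [5] proved that mixtures of policies that wait and then transmit in consecutive slots are optimal under sampling and transmission rate constraints. For EH sensors, Ceran et al. [6] used reinforcement learning. Ozel and Rafiee [7] showed that an age threshold minimizes the sum of our two averages when the node stores a single recharge. None of these works describes the attainable distributions.

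The second challenge is the arrival process. Correlated arrivals were left aside in [1]. The analysis there also assigns the equilibrium renewal distribution to the battery level after each packet's first transmission, and treats successive harvesting times as independent. As we show, both steps can fail even for i.i.d. arrivals.

**Paper Contributions:** We work in the model of [1] and prove the following.

- We give explicit necessary and sufficient conditions for attaining a law of the update age, a joint law of both metrics, or an ergodic law of their whole sequence (Theorems 3 and 7). The conditions involve the arrivals only through their mean.
- We find the optimal tradeoff, in stochastic order and in mean (Theorem 4). For Bernoulli arrivals we find it for every battery capacity (Theorem 5). With the parameters of [1], the average update age at the shortest average update cycle falls from about 46 blocks to 10.
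- We determine for which energy costs the window protocol has limiting distributions under all stationary ergodic arrivals (Theorem 1). We derive its exact pmfs (Theorems 2 and 6), which extend and correct those of [1].

Several techniques are borrowed. The attainability conditions rest on flow constraints of the kind used for constrained Markov decision processes [8]. Energy causality is handled in the spirit of the best-effort scheme of [9], and the optimal protocol has the burst form seen in [3]–[5]. Theorem 1 uses renovating events [10], and its counterexample adapts the mechanism of irrational flows with two stopping points [11].

**Notations:** $x^+=\max(x,0)$, $1\{\cdot\}$ is an indicator, and $\mathbf 1$ is the constant function one. Limits of random quantities hold almost surely (a.s.).

## II. System Model

One sensor reports to one sink. Its battery starts at level $e_0\ge0$ and has unlimited capacity unless stated otherwise. Each time block has one of three types.

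- A sensing block (SB) costs energy $a\ge0$ and creates a packet, which replaces any stored packet.
- A transmission block (TB) costs $b>0$ and sends the stored packet. With probability $p\in(0,1)$, independently of the arrivals and the past, it is successful (an STB) and the packet is deleted. The sensor learns the outcome at once.
- An energy-harvesting block (EHB) charges the battery. The $i$th EHB adds $\xi_i\ge0$.

In the notation of [1], $a=\mathcal E_{\rm SB}$, $b=\mathcal E_{\rm TB}$ and $1-p=P_{\rm out}$. The age of a packet is the number of blocks since its SB. With $\rho$ the mean harvest, we write
$$c=a+b,\qquad q=1-p,\qquad \alpha=1+a/\rho,\qquad \beta=1+b/\rho .$$

### A. Sensing and Transmission Protocols

A *protocol* is any causal, possibly randomized rule that keeps the battery nonnegative and produces infinitely many STBs. It may discard the stored packet at any time.

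The *window protocol* of [1] harvests until the battery holds at least $c$, and then senses. At each age $1,\dots,W$ it transmits if the battery holds at least $b$, and harvests otherwise. It starts over after a success or after age $W$.

The *burst protocol* has a parameter $s\in[p,1)$. Choose $n$ with $1-q^n\le s<1-q^{n+1}$. The sensor harvests until it holds at least $a+(n+1)b$, senses, and makes up to $n$ attempts in consecutive blocks. If all fail, it makes one more attempt with probability $(s-1+q^n)/(pq^n)$. It then starts over. Each packet is thus delivered with probability $s$.

### B. Models for Energy Arrival

Our standing assumption is only that $(\xi_1+\dots+\xi_n)/n\to\rho\in(0,\infty)$. Arrivals are indexed by EHB, as in [1, App. A]. Correlation in calendar time is treated separately in Theorem 5.

Let $M$ be the counting measure of the points $S_n=e_0+\xi_1+\dots+\xi_n$, $n\ge0$. Spending a total energy $x$ requires
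$$\min\{n:S_n\ge x\}=M[0,x)=x/\rho+o(x) \tag{1}$$
EHBs.

If $(\xi_i)$ is stationary and ergodic, Palm inversion [12, Ch. 1] gives a translation-invariant ergodic law $\mathbb P^*$ for a counting measure on $\mathbb R$ with these spacings. It satisfies
$$\psi(x):=\mathbb P^*\{M[0,x)=0\}=\mathbb E(\xi_1-x)^+/\rho .$$
We call the arrivals *nonresonant* if translation by $c$ alone is ergodic for $\mathbb P^*$. For a given process this excludes at most countably many values of $c$. It excludes none for i.i.d. arrivals with a density, because $\mathbb P^*$ is then mixing.

## III. Delay-Related Metrics

### A. Update Age and Update Cycle

**Definition 1.** Let $t_j$ be the time of the $j$th STB, with $t_0=0$. The update age $T_{{\rm UA},j}$ is the age of the packet delivered at $t_j$. The update cycle is $T_{{\rm UC},j}=t_j-t_{j-1}$.

**Definition 2.** A protocol *attains* a law if the corresponding empirical frequencies over the first $J$ updates converge to it as $J\to\infty$. The averages $\bar T_{\rm UA}$ and $\bar T_{\rm UC}$ are the limits of the empirical means.

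**Lemma 1.** *Let $B_J$ be the number of SBs up to time $t_J$. Every protocol satisfies*
$$t_J\ge(1+o(1))(\alpha B_J+\beta J/p),$$
*with equality for the window and burst protocols.*

*Proof:* There are $J/p+o(J)$ TBs up to $t_J$, so the energy spent is $C_J=aB_J+bJ/p+o(J)$. At least $M[0,C_J)$ EHBs are needed. The two named protocols harvest only below a fixed battery level, so they use at most $M[0,C_J+O(1))$. Now apply (1). ∎

### B. Steady State of the Window Protocol

The window protocol harvests only when it cannot yet pay for the operations up to its next TB. Hence exactly $M[0,x)$ EHBs precede a TB that brings the total spending to $x$. Define the *position* of a packet as the total spending after its first TB. A packet at position $x$ has room for
$$K(x)=\max\{n\ge1:\ n+M[x,x+(n-1)b)\le W\}$$
attempts. Successive positions satisfy
$$X_1=c,\qquad X_{k+1}=X_k+a+b\min\{G_k,K(X_k)\}, \tag{2}$$
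where the $G_k$ are i.i.d., independent of $M$, with $\Pr\{G_k=n\}=pq^{n-1}$. Put $r_n(x)=\Pr\{\min(G_1,K(x))=n\mid M\}$.

The *record* of a packet lists the block types and outcomes from its first TB to the next packet's first TB. A law $\mathbb Q$ for $M$ is the *steady state* if the long-run frequency of each event determined by records $k,k+1,\dots$ equals its probability when a packet is placed at position $0$ and $M\sim\mathbb Q$.

For i.i.d. arrivals, let $P_i(x)(e,de')$ be the probability that paying $x$ from level $e$ takes exactly $i$ EHBs and leaves a level in $de'$. Define the kernels
$$\Phi_x(z)=\sum_{i\ge0}z^iP_i(x),\qquad D_l=\sum_{n=1}^lq^{n-1}P_{l-n}((n-1)b),\qquad D(z)=\sum_{l=1}^Wz^lD_l,$$
$$F(z)=q\sum_{l=1}^W\sum_{i\ge W-l}z^{l+i+1}D_lP_i(b)\Phi_a(z),\qquad \Pi=pD(1)\Phi_c(1)+F(1).$$

**Theorem 1.** *The window protocol has the following properties.*

1. *For i.i.d. arrivals with a density, and any $a,b,e_0$, the kernel $\Pi$ has a unique invariant law $\nu$. The steady state is the law of $M$ with $e_0\sim\nu$.*
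2. *If $a/b$ is rational, then for all stationary ergodic arrivals and Lebesgue-almost every $e_0$, the empirical joint pmf of the two metrics converges to a pmf, possibly random. For nonresonant arrivals the steady state is $d\mathbb Q=u(0)\,d\mathbb P^*$. Here $u(x)=u_0(M(\cdot+x))$ is the unique nonnegative solution of this form to*
$$u(x)=\sum_{n=1}^Wu(x-a-nb)\,r_n(x-a-nb),\qquad \mathbb E^*u(0)=1. \tag{3}$$
3. *If $a/b$ is irrational and $W=2$, there are bounded stationary ergodic arrivals for which, for almost every $e_0$, the empirical pmf of the update cycle a.s. does not converge.*

*Proof:* See Appendices A and B. ∎

**Remark 1.** Suppose $M$ is a Markovian arrival process with rate matrices $Q_0,Q_1$ and $Q_0+Q_1$ irreducible. This covers phase-type harvests and their Markov-correlated versions. The $X_k$ are stopping times for $M$, so the phase can replace the battery level as the state. All kernels then become finite matrices, with $\Phi_x(z)=\exp\{x(Q_0+zQ_1)\}$, and $\Pi\ge p\Phi_c(1)$ has positive entries.

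## IV. Update Age

### A. Window Protocol

**Theorem 2.** *In the steady state $\mathbb Q$, the fraction of packets delivered is $P_{\rm suc}=1-\mathbb E_{\mathbb Q}\,q^{K(0)}$, and*
$$\Pr\{T_{\rm UA}=k\}=\frac p{P_{\rm suc}}\sum_{n=1}^kq^{n-1}\,\mathbb Q\{M[0,(n-1)b)=k-n\},\qquad 1\le k\le W. \tag{4}$$

*Proof:* See Appendix C. ∎

Theorem 2 of [1] is (4) with $\mathbb P^*$ in place of $\mathbb Q$. The two laws can differ because the steps in (2) depend on the harvests.

**Corollary 1.** *For nonresonant arrivals, $a=0$ and $W=2$,*
$$\Pr\{T_{\rm UA}=1\}=\sum_{k\ge0}(-q)^k\psi(kb), \tag{5}$$
*whereas [1, Thm. 2] gives $1/(1+q\psi(b))$. Among i.i.d. arrivals with a density, that theorem holds for all parameters if and only if the density is exponential. For Erlang-2 arrivals and $W=2$, it fails for all but isolated values of $a$, and the update age depends on the sensing cost.*

*Proof:* See Appendix C. ∎

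### B. Arbitrary Protocols

For a nonnegative summable sequence $x=(x_k)_{k\ge1}$, set $x_0=0$ and
$$m_k(x)=\sup_{n\ge k}\Big\{\sum_{i=k}^{n-1}x_i+\frac{x_n}p\Big\},\qquad k\ge0. \tag{6}$$
Appendix D shows that this is the least mass of packets that must reach age $k$ if a mass $x_i$ is to be delivered at each age $i$.

**Theorem 3.** *An update age pmf $\pi$ is attainable with $\bar T_{\rm UC}=\tau<\infty$ if and only if*
$$\tau\ge\max\Big\{\frac\beta p+\alpha\,m_0(\pi),\ \sum_{k\ge0}m_k(\pi)\Big\}. \tag{7}$$

*Proof:* See Appendix E. ∎

The first term in (7) is an energy constraint and the second is a time constraint. For each feasible $\tau$, one attainable law is stochastically smaller than all others.

**Theorem 4.** *No protocol has $\bar T_{\rm UC}<\alpha+\beta/p$. Let $\tau\ge\alpha+\beta/p$ and $s=\max\{p,\ \alpha/(\tau-\beta/p)\}$. Every protocol with $\limsup t_J/J\le\tau$ satisfies*
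$$\limsup_{J\to\infty}\frac1J\#\{j\le J:T_{{\rm UA},j}\le k\}\le\min\Big\{1,\frac{1-q^k}s\Big\},\qquad k\ge1. \tag{8}$$
*One protocol, with $\bar T_{\rm UC}=\beta/p+\alpha/s\le\tau$, attains equality for all $k$. For $s<1$ it is the burst protocol. The minimum average update age is*
$$\bar T_{\rm UA}^{\,*}(\tau)=1+\sum_{k\ge1}\Big(1-\frac{1-q^k}s\Big)^+ . \tag{9}$$

*Proof:* See Appendix F. ∎

**Remark 2.** The curve (9) is convex and piecewise linear, with corners
$$(\bar T_{\rm UC},\bar T_{\rm UA})=\Big(\frac\beta p+\frac\alpha{1-q^n},\ \frac1p-\frac{nq^n}{1-q^n}\Big),\qquad n\ge1.$$
Under the deterministic arrivals of [1], a window that allows $n$ attempts has the same average update cycle, but spaces its attempts $\beta$ blocks apart. Its excess age $\bar T_{\rm UA}-1$ is therefore exactly $\beta$ times the optimum. The burst protocol never stores more than $\max\{e_0,\ a+(n+1)b+\sup_i\xi_i\}$.

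**Theorem 5.** *Theorem 4 extends as follows.*

1. *Let the battery have capacity $E_{\max}\ge c$, let $a,b,e_0,E_{\max}$ be integers, and let the $\xi_i$ be i.i.d. Bernoulli$(\rho)$. Let $\Delta$ be $G_1$ plus the number of EHBs needed to collect $(a+bG_1-E_{\max})^+$ units. Then Theorem 4 holds with $\Pr\{\Delta\le k\}$ in place of $1-q^k$. The optimal protocol now fills the battery before sensing and uses a window randomized between two adjacent values, or no window if $s=1$.*
2. *Suppose instead that calendar block $t$ offers energy $\xi_t$, which is lost unless that block is an EHB. If $(\xi_t)$ is stationary and ergodic with mean $\rho$, the law on the right of (8) is still attainable with $\bar T_{\rm UC}=\beta/p+\alpha/s$.*

*Proof:* See Appendix F. ∎

## V. Update Cycle

### A. Window Protocol

Consider an STB at total spending $y$. Let $y_n$, $\ell_n$ and $d_n$ be the total spending, packet age and elapsed time at the $n$th following TB, assuming that the TBs in between fail. Then $(y_1,\ell_1,d_1)=(y+c,\,1,\,2+M[y,y+c))$. With $h=1+M[y_n,y_n+b)$,
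$$(y_{n+1},\ell_{n+1},d_{n+1})=\begin{cases}(y_n+b,\ \ell_n+h,\ d_n+h),&\ell_n+h\le W,\\ (y_n+c,\ 1,\ d_n+2+M[y_n,y_n+c)),&\text{otherwise.}\end{cases}$$
We write $\ell_n(y)$ and $d_n(y)$ to show the starting point.

**Theorem 6.** *In the steady state $\mathbb Q$,*
$$\Pr\{T_{\rm UA}=l,\,T_{\rm UC}=t\}=\frac{p^2}{P_{\rm suc}}\sum_{i=0}^{W-1}\sum_{n\ge1}q^{i+n-1}\,\mathbb Q\{K(0)>i,\ \ell_n(ib)=l,\ d_n(ib)=t\}. \tag{10}$$
*For the arrivals of Theorem 1(1) or Remark 1, $P_{\rm suc}=p\,\nu D(1)\mathbf 1$, and for $|v|,|z|\le1$,*
$$\mathbb E\{v^{T_{\rm UA}}z^{T_{\rm UC}}\}=\frac{p^2z}{P_{\rm suc}}\,\nu D(1)\,\Phi_c(z)\,(I-F(z))^{-1}D(vz)\mathbf 1. \tag{11}$$

*Proof:* See Appendix C. ∎

**Corollary 2.** *In steady state, $\bar T_{\rm UC}=\beta/p+\alpha/P_{\rm suc}$, and this average is nonincreasing in $W$.*

**Corollary 3.** *For i.i.d. arrivals with a density and $W=1$,*
$$\Pr\{T_{\rm UC}=4\}=p\,\mathbb P^*\{M[0,c)=2\}+pq\,\psi(2c), \tag{12}$$
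*whereas [1, Thm. 5] has $\psi(a)\psi(b)\psi(c)$ in place of $\psi(2c)$. That theorem holds for all parameters if and only if the density is exponential.*

Both corollaries are proved in Appendix C. The monotonicity in Corollary 2 was stated, with a sketch of an argument, in [1, Cor. 8].

### B. Arbitrary Protocols

Let $\mu$ be a pmf for $(T_{\rm UA},T_{\rm UC})$ on $\{(l,t):1\le l<t\}$. The sequence $\mu^{(i)}=(\mu(k,i+k))_{k\ge1}$ describes the deliveries of packets sensed in block $i$ of a cycle. Put $\sigma(\mu)=\sum_{i\ge1}m_0(\mu^{(i)})$, which is at most $1/p$. Call $\mu$ *admissible* if
$$\sum_{i=1}^tm_{t-i}(\mu^{(i)})\le\mu\{T_{\rm UC}\ge t\}\qquad\text{for all }t\ge1. \tag{13}$$

**Theorem 7.** *Let $\tau<\infty$.*

1. *A joint pmf $\mu$ is attainable with $\bar T_{\rm UC}=\tau$ if and only if it is admissible and*
$$\tau\ge\max\{\mathbb E_\mu T_{\rm UC},\ \beta/p+\alpha\,\sigma(\mu)\}. \tag{14}$$
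2. *Let $\mathbf P$ be a stationary ergodic law for the sequence $Z_j=(T_{{\rm UA},j},T_{{\rm UC},j})$, and let $\mu^-$ be the conditional law of $Z_0$ given $(Z_j)_{j<0}$. The $\mathbf P$-frequencies of all finite strings are simultaneously attainable with $\bar T_{\rm UC}=\tau$ if and only if $\mu^-$ is a.s. admissible and*
$$\tau\ge\max\{\mathbb E_{\mathbf P}T_{\rm UC},\ \beta/p+\alpha\,\mathbb E_{\mathbf P}\sigma(\mu^-)\}.$$

*Proof:* See Appendix E. ∎

**Remark 3.** The average $\tau$ can exceed $\mathbb E_\mu T_{\rm UC}$, because rare long cycles leave no trace in $\mu$. If the two are required to agree, (14) becomes $\mathbb E_\mu T_{\rm UC}\ge\beta/p+\alpha\sigma(\mu)$.

## VI. Numerical Results

The parameters of [1] give $\alpha=6$, $\beta=5$ and $p\approx0.1$. We take $p=0.1$. The table compares the window protocol under deterministic arrivals with the optimum (9), at equal average update cycles.

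| $W$ | 1 | 6 | 21 | 46 | 96 | $\infty$ |
|---|---|---|---|---|---|---|
| $\bar T_{\rm UC}$ | 110 | 81.6 | 64.7 | 59.2 | 56.8 | 56 |
| $\bar T_{\rm UA}$, window protocol | 1 | 3.37 | 9.95 | 19.2 | 32.2 | 46 |
| $\bar T_{\rm UA}$, optimum | 1 | 1.47 | 2.79 | 4.65 | 7.23 | 10 |

The optimum in the column $W=46$ needs at most 2.5 mJ of storage.

Uniform harvests show the size of the corrections to [1]. For harvests uniform on $[0,2b]$, $a=0$ and $W=2$, (5) gives $\Pr\{T_{\rm UA}=2\}=0.225$, against $0.184$ from [1]. For harvests uniform on $[0,2c]$, $a=b$ and $W=1$, (12) gives $\Pr\{T_{\rm UC}=4\}=11p/64\approx0.0172$, against $0.0243$.

## VII. Conclusions

We have characterized the attainable distributions of update age and update cycle over all causal protocols, and found their optimal tradeoff. The gain over the window protocol comes from storing the energy for retransmissions before sensing. For the window protocol, we have given exact pmfs under i.i.d. and correlated arrivals, and shown that the rationality condition for general ergodic arrivals cannot be dropped.

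Two cases remain open. We have not found the optimum for a small battery with non-Bernoulli arrivals. For correlation in calendar time we have proved only attainability, and a sensor that predicts the arrivals may do better.

## Appendix A: Existence of the Steady State

Every step in (2) lies between $c$ and $\Lambda=a+Wb$.

**Step 1: i.i.d. arrivals.** Let $R_k$ be the battery level after the first TB of packet $k$. The kernel $D_l$ carries this level to the level after a TB at age $l$. That TB succeeds with probability $p$, and the next packet's first TB then requires a further payment $c$. If it fails, it is the packet's last TB exactly when paying the next $b$ takes $i\ge W-l$ EHBs. In that case a further $a$ must be paid. Thus $(R_k)$ is a Markov chain with kernel $\Pi$.

If $R_k>\Lambda$, then $R_{k+1}\le R_k-c$. If $R_k\le\Lambda$, the conditional mean of $R_{k+1}$ is bounded, by Wald's identity for the first passage of the harvests over $\Lambda$.

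Let $f$ be the harvest density. The convolution of $\min(f,1)$ with itself is continuous and nonzero. Hence some $r$-fold convolution of $f$ is at least $\eta>0$ on an interval of length $\Lambda+2c$. This interval contains $[nc-\Lambda-c,nc]$ for some $n\ge1$.

With probability $p^n$, $n$ consecutive packets succeed at their first attempts, and the position advances by $nc$. For a starting level $e\le\Lambda$, restrict to $e+\xi_1+\dots+\xi_r=nc-v$ with $0<v<c$, and $\xi_{r+1}=v+y$. This gives
$$\Pi^n(e,dy)\ge p^n\eta\Big(\int_0^cf(v+y)\,dv\Big)dy,\qquad y>0 .$$
The right side is nonzero and does not depend on $e$, so $[0,\Lambda]$ is a small set.

A chain with uniformly negative drift outside a small set and bounded drift on it is positive Harris recurrent. It has a unique invariant law, and the ergodic theorem holds from every initial state [13, Chs. 11 and 17]. The same holds when the state includes the previous record, since transitions depend only on $R_k$. This proves part 1.

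**Step 2: reduction to $\mathbb P^*$.** Suppose that an asymptotic property of the records holds a.s. for the walk (2) started at $0$ under $\mathbb P^*$. By invariance and Fubini's theorem, almost every $M$ has this property for almost every starting position. That is a translation-invariant event, so it also has probability one under the Palm law, where $S_0=0$.

Changing $e_0$ translates $M$. All positions lie in the countable set $a\mathbb Z+b\mathbb Z$, and points to the left of $S_0$ are irrelevant once the walk has passed $S_0$. The property therefore holds for almost every $e_0$. It suffices to prove parts 2 and 3 under $\mathbb P^*$.

**Step 3: rational costs.** Scale the energy so that $a$ and $b$ are coprime integers. Attach an independent geometric variable $G_x$ to each $x\in\mathbb Z$. The orbits of
$$\phi(x)=x+a+b\min\{G_x,K(x)\}$$
have the law of (2), since no site is visited twice.

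Condition on an ergodic component of $\mathbb P^*$ for translation by $c$. The pair $(M,G)$ is then ergodic for this translation. Each residue class modulo $c$ is either a.s. *closed*, meaning that $K=1$ throughout it, or a.s. *open*, meaning that it has arbitrarily large sites with $K\ge2$.

Suppose all classes are open. Consider the fixed choice $G_x=1$ on $c\mathbb Z$ and $G_x=2$ elsewhere. An orbit outside $c\mathbb Z$ visits successive sites of its class until one has $K\ge2$, and then its class shifts by $b$. Since $\gcd(b,c)=1$, it eventually enters $c\mathbb Z$. It then visits every later multiple of $c$.

Hence there is $L\in c\mathbb N$ such that, with positive probability, the orbits of $0,\dots,\Lambda-1$ all visit $L$ under this choice. Independently of $M$, the actual $G_x$ agree with the choice on $[0,L)$ with positive probability. When both events occur, every orbit started to the left of $\Lambda$ visits $L$.

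By ergodicity, translates of this event occur arbitrarily far in both directions. Therefore $\phi$ has a unique bi-infinite orbit $\Gamma$, and every orbit merges with it. Since $\Gamma$ is a translation-equivariant function of $(M,G)$ with positive density, Birkhoff's theorem gives limiting frequencies along it. They sum to one by monotone convergence.

If some class is closed, use the choice $G_x\equiv2$, which drives every orbit into a closed class. The same recurrence argument shows that the actual orbit a.s. enters one. From then on it is a progression of step $c$, and Birkhoff's theorem applies again.

**Step 4: nonresonant arrivals.** There is now one ergodic component, and by translation invariance all classes have the same type. If they are closed, then $\mathbb Q=\mathbb P^*$ and $u\equiv1$. If they are open, frequencies along $\Gamma$ equal probabilities conditional on $0\in\Gamma$.

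A site $x$ lies in $\Gamma$ exactly when all orbits started far enough to the left visit it. This depends only on $M$ and $(G_y)_{y<x}$. Hence
$$u(x)=\Pr\{x\in\Gamma\mid M\}\big/\Pr\{0\in\Gamma\}$$
gives the steady state. Summing over the predecessor of $x$ in $\Gamma$ gives (3).

In both cases the average of any bounded function of $M(\cdot+X_k)$ converges $\mathbb P^*$-a.s. to its $\mathbb Q$-mean. Any other solution $u'$ of (3) makes this sequence stationary under $u'(0)\,d\mathbb P^*$. Bounded convergence then gives $u'(0)\,d\mathbb P^*=d\mathbb Q$. This proves part 2. ∎

## Appendix B: Irrational Energy Costs

Scale so that $c=1$. Then $b\in(0,1)$ is irrational. For $W=2$, the walk moves from $x$ to $x+1+b$ with probability $q$ if $M[x,x+b)=0$. In all other cases it moves to $x+1$. Its fractional part thus follows the rotation by $b$, with pauses. We make it pause for ever longer times on alternate sides of $1/2$.

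**Step 1: intervals.** Let $\delta_0=\delta_1=1/2$. For $n\ge1$, choose $k_n$ so that any $k_n$ consecutive points of a rotation orbit meet every open arc of length $\delta_n/2$, and put $\delta_{n+1}=2^{-n}\delta_n/k_n$. The intervals
$$I_n=\{\tfrac12+(-1)^nt:\ \delta_{n+2}<t<\delta_n\},\qquad n\ge0,$$
partition $(0,1)$ up to a countable set, and $|I_n|\ge\delta_n/2$.

The starting points whose first $k_n$ orbit points meet $\bigcup_{m>n}I_m$ have measure at most $2k_n\delta_{n+1}\le2^{-n}$. By Borel–Cantelli, for almost every start and all large $n$, the orbit enters $I_n$ within $k_n$ steps, having visited only $I_0,\dots,I_{n-1}$.

**Step 2: arrivals.** Set $\gamma_0=p^2/8$ and, for $n\ge1$,
$$N_n=\lceil2^nk_n/(q\gamma_{n-1})\rceil,\qquad \gamma_n=2^{-n}/(nN_n).$$
The $\gamma_n$ decrease, and their sum is at most $p^2/4$.

Fix an integer $r>1/b$ and start from the point set
$$r^{-1}(\mathbb Z+\tfrac13)\ \cup\ 2\mathbb Z\ \cup\ (2\mathbb Z+\tfrac12).$$
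The interval $[x,x+1)$ contains $r+1$ of these points if the fractional part of $x$ is in $(0,1/2)$. It contains $r$ or $r+2$ if the fractional part is in $(1/2,1)$.

Independently give each cell $[4i,4i+4)$ type $n$ with probability $\gamma_n$, and otherwise no type. In a cell of type $n$, with $I_n=(l,h)$, delete the points in $(4i+l,\,4i+h+b)$ and add the two endpoints. Apart from a countable set, $M[x,x+b)=0$ now holds exactly when $x\in4i+I_n$ for a cell $i$ of type $n$.

A uniform shift modulo $4$ makes this point process stationary and ergodic. Its Palm spacings are the required bounded stationary ergodic arrivals. Below we use the unshifted coordinates.

**Step 3: long pauses.** The walk visits the first unit interval of each new cell exactly once. While its fractional part is in $I_m$, each new cell therefore causes a rotation step with probability $q\gamma_m$, independently of the past.

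For large $n$, the expected number of cells needed to reach $I_n$ is thus at most $k_n/(q\gamma_{n-1})$. By Markov's inequality, this number exceeds $N_n$ with probability at most $2^{-n}$. The probability that one of the first $nN_n$ cells has type $n$ is also at most $2^{-n}$. Hence, a.s. for all large $n$, the fractional part is constant and lies in $I_n$ between cells $N_n$ and $nN_n$, and $K=1$ at all positions visited there.

**Step 4: oscillation.** By the strong law for $(G_k)$, the first $nN_n$ cells contain $(4p+o(1))nN_n$ update cycles. A fraction $p+o(1)$ of them use one packet.

In the stretch found in Step 3, a cycle with $i$ packets covers an interval $[y,y+i)$ and lasts $2i+M[y,y+i)$ blocks. If this interval avoids the typed cells, the cycle lasts $r+3$ blocks exactly when $i=1$ and $n$ is odd. Typed cells have density at most $p^2/4$, and each meets at most five such intervals. They affect at most a fraction $5p/16+o(1)$ of the cycles.

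The frequency of cycles of length $r+3$ is therefore at least $11p/16-o(1)$ for odd $n$ and at most $5p/16+o(1)$ for even $n$. This proves part 3 of Theorem 1. ∎

## Appendix C: Pmfs Under the Window Protocol

**Theorems 2 and 6.** Given $M$, a packet at position $0$ is delivered at attempt $n\le K(0)$ with probability $pq^{n-1}$. Its age is then $n+M[0,(n-1)b)$. Dividing by the frequency of delivered packets gives (4).

If it is delivered at attempt $i+1$, the next cycle starts from $y=ib$. That cycle ends at its $n$th TB with probability $pq^{n-1}$, independently of $M$. This gives (10).

For (11), the state after a typical STB has law $p\nu D(1)/P_{\rm suc}$. Harvesting, sensing and the first TB contribute $z^2\Phi_c(z)$. A packet dropped after a last attempt at age $l$ adds $l-1$ blocks, then the EHBs for $b$ and $a$, then one SB and one TB. This is the factor $F(z)$. Delivery at age $l$ contributes $pv^lz^{l-1}D_l$. The sum over the number of dropped packets converges because $F(1)\mathbf 1\le q$. ∎

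For exponential arrivals, Remark 1 applies with one phase, and $P_i(x)$ is the Poisson pmf with mean $x/\rho$. Then (4) and (11) reduce to [1, Thms. 3 and 6]. This proves the "if" parts of Corollaries 1 and 3.

**Corollary 1.** Put $\chi(x)=1\{M[x,x+b)=0\}$ and
$$h(x)=\sum_{k\ge0}(-q)^k\,1\{M[x-kb,x)=0\}\ \ge\ p .$$
Then $h(x+b)=1-q\chi(x)h(x)$. It follows that
$$h(x+b)=(1-q\chi(x))h(x)+q\chi(x-b)h(x-b),$$
which is the recursion in (3). So $u=h/\mathbb E^*h(0)$, and (4) gives
$$\Pr\{T_{\rm UA}=1\}=\frac{\mathbb E^*h(0)}{\mathbb E^*h(0)+q\,\mathbb E^*\{\chi(0)h(0)\}}=\mathbb E^*h(0).$$
This is (5).

If (5) equals $1/(1+q\psi(b))$ for all $q$ and $b$, the coefficients of $q^2$ give $\psi(2b)=\psi(b)^2$. Since $\psi(x)=1-x/\rho+o(x)$ as $x\to0$, we get $\psi(x)=\lim_n\psi(2^{-n}x)^{2^n}=e^{-x/\rho}$. The harvests are therefore exponential.

For Erlang-2 arrivals, $\psi(x)=(1+x/\rho)e^{-2x/\rho}$. Put $\theta=qe^{-2b/\rho}$ and $\eta=b\theta/(\rho(1+\theta))$. Then (5) equals $(1-\eta)/(1+\theta)$, which is strictly below the value $1/((1+\theta)(1+\eta))$ from [1]. By Remark 1, the true probability is analytic in $a\ge0$, so the two values agree only at isolated points. As $a\to\infty$, the rows of $\Phi_a(1)$ tend to the equilibrium phase law, and hence so does $\nu$. The true probability thus tends to the value from [1], and is not constant in $a$. ∎

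**Corollary 2.** The formula follows from Lemma 1. The definition of $K$ gives $K(x+b)\ge K(x)-1$. Hence $x+b\min\{G,K(x)\}$ is nondecreasing along each coset of $b\mathbb Z$. It is also nondecreasing in $W$.

Run (2) for $W$ and $W+1$ with the same $M$ and $(G_k)$. Both values of $X_{k+1}$ lie in $c+ka+b\mathbb Z$, so by induction the one for $W+1$ is at least as large. The first $k$ packets use $(X_{k+1}-c-ka)/b$ TBs, of which a fraction $p+o(1)$ succeed. Thus $P_{\rm suc}$ is nondecreasing in $W$. ∎

**Corollary 3.** For $W=1$ we have $\Pi=\Phi_c(1)$, so the steady state is $\mathbb P^*$. A cycle of length four has either one packet and two EHBs, or two packets and no EHB. This gives (12). In [1, Thm. 5] these cases are the terms $m=0$ and $m=1$, and the latter equals $pq\,\psi(c)\psi(a)\psi(b)$. If the two expressions agree for all $a,b>0$, letting $a\downarrow0$ gives $\psi(2b)=\psi(b)^2$. As above, the harvests are exponential. ∎

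## Appendix D: Three Lemmas for Arbitrary Protocols

A packet is *live* at age $0$ in its SB. It is live at age $k\ge1$ if it has not been delivered earlier and is still the stored packet in that block. Each block has at most one live packet. From (6),
$$m_k=\max\{x_k/p,\ x_k+m_{k+1}\},\qquad m_0=m_1,\qquad m_k\to0. \tag{15}$$

**Lemma 2.** *Mark some packets, deciding each mark by the time the packet is sensed. Suppose that, for each $k$, the first $J$ cycles deliver $Jx_k+o(J)$ marked packets at age $k$. Then at least $Jm_k(x)-o(J)$ marked packets of these cycles are live at age $k$.*

*Proof:* Whether a TB carries a marked packet of age $k$ is known before its outcome. The number of successes among such TBs, minus $p$ times their number, is therefore a martingale with bounded increments. Over the $O(J)$ TBs of the first $J$ cycles it is $o(J)$. Hence $Jx_k/p+o(J)$ marked packets are transmitted at age $k$.

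Fix $n\ge k$. The marked packets delivered at ages $k,\dots,n-1$ and those transmitted at age $n$ are distinct, and all are live at age $k$. Take the supremum over $n$. ∎

**Lemma 3.** *Ignore the energy constraint. For $x\ne0$, there is a rule for one packet under which it is live at age $k$ with probability $m_k(x)/m_0(x)$, and delivered at age $k$ with probability $x_k/m_0(x)$.*

*Proof:* At age $k\ge1$, transmit with probability $x_k/(pm_k)$, and harvest otherwise. If the packet is still undelivered, keep it with probability $m_{k+1}/(m_k-x_k)$. By (15), both are probabilities whenever $m_k>0$. The claims follow by induction on $k$. ∎

**Lemma 4.** *Suppose a schedule that ignores the energy constraint uses $\tau_0J+o(J)$ blocks and $\sigma J+o(J)$ SBs in its first $J$ cycles. For every $\tau\ge\max\{\tau_0,\beta/p+\alpha\sigma\}$, inserting EHBs into $o(J)$ of the first $J$ cycles yields a protocol with $\bar T_{\rm UC}=\tau$. The sum of the first $J$ update ages changes by $o(J)$.*

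*Proof:* Let $\delta=\tau-\tau_0$. Add $\lfloor\delta i^2\rfloor-\lfloor\delta(i-1)^2\rfloor$ EHBs at the start of cycle $i^2$, for each $i$. The first $J$ cycles now contain $h_J=(\tau-\sigma-1/p)J+o(J)$ EHBs and spend $C_J=(a\sigma+b/p)J+o(J)$. By the assumption on $\tau$, $C_J\le\rho h_J+o(J)$.

Whenever the next operation is unaffordable, pause the schedule and insert EHBs until it is affordable. Let $Y_J$ count these forced EHBs in the first $J$ cycles. If the last one falls in cycle $j$, the energy collected before it is less than $C_j$. Hence $h_{j-1}+Y_J\le M[0,C_j)$. By (1),
$$Y_J\le\max_{j\le J}\big(M[0,C_j)-h_{j-1}\big)^+=o(J).$$
Only forced EHBs affect the ages, and at most $\sqrt J+Y_J$ cycles are changed. ∎

## Appendix E: Attainable Distributions

**Theorem 3.** For necessity, apply Lemma 2 with all packets marked. The case $k=0$ gives $B_J\ge Jm_0(\pi)-o(J)$, and Lemma 1 gives the first bound. Since each block has at most one live packet, $\tau\ge\sum_{k\le n}m_k(\pi)$ for every $n$. This gives the second bound.

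For sufficiency, apply the rule of Lemma 3 for $\pi$ to each packet, and sense again as soon as a packet is delivered or discarded. The cycles are i.i.d., with age law $\pi$. Each packet is delivered with probability $1/m_0(\pi)$. By Wald's identity, a cycle has on average $m_0(\pi)$ SBs and $\sum_km_k(\pi)$ blocks. Lemma 4 completes the proof. ∎

**Theorem 7, part 1.** For necessity, mark the packets sensed in block $i$ of their cycle. By Lemma 2, at least $Jm_{t-i}(\mu^{(i)})-o(J)$ cycles have such a packet live in block $t$. These sets of cycles are disjoint for $i=1,\dots,t$, and all their cycles have length at least $t$. This proves (13).

The case $k=0$ of Lemma 2, summed over $i$, gives $\liminf B_J/J\ge\sigma(\mu)$. Lemma 1 and Fatou's lemma now give the two bounds in (14).

For sufficiency, put
$$f_t=\mu\{T_{\rm UC}\ge t\}-\sum_{i<t}m_{t-i}(\mu^{(i)}).$$
By (13), $f_t\ge m_0(\mu^{(t)})$. If no packet is stored at the start of block $t$ of a cycle, sense with probability $m_0(\mu^{(t)})/f_t$, where $0/0=0$, and harvest otherwise. A packet sensed in block $i$ follows the rule of Lemma 3 for $\mu^{(i)}$.

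We claim that block $t$ of the cycle is an SB with probability $m_0(\mu^{(t)})$. Suppose this holds for all $i<t$. By Lemma 3, the cycle ends before block $t$ with probability $\mu\{T_{\rm UC}<t\}$, and an earlier packet is live in block $t$ with probability $\sum_{i<t}m_{t-i}(\mu^{(i)})$. So the cycle reaches block $t$ without a packet with probability $f_t$, which proves the claim.

The resulting i.i.d. cycles have joint law $\mu$ and contain $\sigma(\mu)$ SBs on average. Apply Lemma 4. ∎

**Theorem 7, part 2.** For a string $w$ of length $r$ with $\mathbf P(w)>0$, let $\mu_w$ be the conditional law of the next pair. Repeat the necessity argument, marking packets only in cycles preceded by $w$. Since $m_k$ is positively homogeneous, $\mu_w$ is admissible, and
$$\liminf B_J/J\ge\sum_w\mathbf P(w)\sigma(\mu_w).$$
As $r\to\infty$, these conditional laws converge pointwise a.s. to $\mu^-$, by martingale convergence. The functions $m_k$ and $\sigma$ are lower semicontinuous, and the right side of (13) is continuous. Hence $\mu^-$ is a.s. admissible. Fatou's lemma and Lemma 1 give the bound on $\tau$.

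For sufficiency, draw a fictitious past from $\mathbf P$. In each cycle, use the construction of part 1 for the conditional law given all earlier pairs. The pairs then have law $\mathbf P$. Given the pairs, the SB counts of different cycles are independent, and the law of the $j$th count is a fixed function of $(Z_i)_{i\le j}$. The counts are thus a function of an ergodic sequence and independent i.i.d. noise. They are stationary and ergodic, with mean $\mathbb E_{\mathbf P}\sigma(\mu^-)$.

Birkhoff's theorem and Lemma 4 finish the proof, since changing $o(J)$ pairs does not alter string frequencies. ∎

## Appendix F: The Optimal Tradeoff

**Theorem 4.** Lemma 1 and $B_J\ge J$ give the first claim. If $\limsup t_J/J\le\tau$, the lemma also gives $B_J\le J(\tau-\beta/p)/\alpha+o(J)$.

A packet can be delivered by age $k$ only if one of the next $k$ TBs succeeds. Given the history up to its SB, this has probability $1-q^k$. By the martingale strong law, at most $(1-q^k)B_J+o(B_J)$ of the first $B_J$ packets are delivered by age $k$. This proves (8) when $s>p$. For $s=p$ the bound is trivial. Summing tail frequencies gives the lower bound in (9).

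Under the burst protocol, packets have i.i.d. fates, and each is delivered by age $k$ with probability $\min\{s,1-q^k\}$. This gives equality in (8) and (9), and Lemma 1 gives the average update cycle. For $s=1$, apply Lemma 4 to the schedule that senses once and transmits until success. It has $\sigma=1$ and $\tau_0=1+1/p$. ∎

**Theorem 5, part 1.** The inequality of Lemma 1 still holds, because overflow only loses energy. After an SB the battery holds at most $E_{\max}-a$. Delivery at attempt $n$ therefore needs $n$ TBs and enough EHBs to collect $(a+nb-E_{\max})^+$ units. Future outcomes and harvests are independent of the history, so the conditional probability of delivery by age $k$ is at most $\Pr\{\Delta\le k\}$. The converse follows as above, noting that $\Pr\{\Delta\le1\}=p$.

Now fill the battery before each SB and transmit whenever possible. Without a window, the delivery ages are independent copies of $\Delta$. For $s<1$, choose $W$ with $\Pr\{\Delta\le W\}\le s<\Pr\{\Delta\le W+1\}$. Randomize each packet's window between $W$ and $W+1$ so that it is delivered with probability $s$. This attains the bound for every $k$. The battery is bounded and never overflows, so Lemma 1 holds with equality. ∎

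**Theorem 5, part 2.** Use a nominal schedule with i.i.d. cycles. Each starts with a geometric number of EHBs, supported on $\{0,1,\dots\}$, with mean $(a/s+b/p)/\rho$. It then senses and transmits as the burst protocol does, without further harvesting, until a success. For $s=1$ the burst has no limit. This schedule has the desired age law and average cycle.

Its EHB indicator is a function of an aperiodic positive recurrent Markov chain that is independent of the arrivals. The chain couples with its stationary version, which is mixing and hence jointly ergodic with $(\xi_t)$. Therefore the nominal harvest $V_J$ and the nominal spending $C_J$ over $J$ cycles both equal $(a/s+b/p)J+o(J)$.

When an operation is unaffordable, the sensor abandons that cycle. It harvests and simulates the remaining outcomes until the nominal cycle ends, so the nominal timing is unchanged. Let $Y_j$ be the energy of the operations omitted in the first $j$ cycles. If cycle $j$ is abandoned, then $V_{j-1}<C_j-Y_{j-1}$, and so
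$$Y_j\le Y_{j-1}+C_j-C_{j-1}<2C_j-C_{j-1}-V_{j-1}=o(j).$$
Each abandoned cycle omits at least one TB. Hence only $o(J)$ of the first $J$ cycles are abandoned, and the age law and average update cycle are preserved. ∎

## References

[1] W. Liu, X. Zhou, S. Durrani, H. Mehrpouyan, and S. D. Blostein, "Energy harvesting wireless sensor networks: Delay analysis considering energy costs of sensing and transmission," *IEEE Trans. Wireless Commun.*, 2016; arXiv:1509.06089.

[2] R. D. Yates, Y. Sun, D. R. Brown III, S. K. Kaul, E. Modiano, and S. Ulukus, "Age of information: An introduction and survey," arXiv:2007.08564.

[3] J. Gong, X. Chen, and X. Ma, "Energy-age tradeoff in status update communication systems with retransmission," arXiv:1808.01720.

[4] J. Gong, J. Zhu, X. Chen, and X. Ma, "Sleep, sense or transmit: Energy-age tradeoff for status update with two-thresholds optimal policy," arXiv:2108.06007.

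[5] S. Banerjee and S. Ulukus, "Fundamental tradeoffs in sampling, transmission and information freshness: Instantaneous feedback," arXiv:2611.21547.

[6] E. T. Ceran, D. Gündüz, and A. György, "Reinforcement learning to minimize age of information with an energy harvesting sensor with HARQ and sensing cost," arXiv:1902.09467.

[7] O. Ozel and P. Rafiee, "Intermittent status updating through joint scheduling of sensing and retransmissions," arXiv:2102.07075.

[8] E. Altman, *Constrained Markov Decision Processes*. Chapman & Hall/CRC, 1999.

[9] O. Ozel and S. Ulukus, "Achieving AWGN capacity under stochastic energy harvesting," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[10] A. A. Borovkov and S. G. Foss, "Stochastically recursive sequences and their generalizations," *Siberian Adv. Math.*, vol. 2, no. 1, pp. 16–81, 1992.

[11] M. Andersson and P.-A. Guihéneuf, "Historic behaviour vs. physical measures for irrational flows with multiple stopping points," arXiv:2010.08945.

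[12] F. Baccelli and P. Brémaud, *Elements of Queueing Theory*, 2nd ed. Springer, 2003.

[13] S. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge Univ. Press, 2009.
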